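\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[Orbit closures and $0$-Schur algebras]{Orbit closures and the geometric realisation of $0$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem2}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\dd}{{\underline d}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jensen and Su that the $0$-Schur
algebra $S_0(n,r)$ is isomorphic over $\Z$ to the algebra $G(n,r)$ defined
by open orbits of pairs of flags. The isomorphism sends an orbit to the sum
of the orbits in its closure. The proof rests on the fact that the number
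of points of a non-empty projective space over $\mathbb{F}_q$ is $1$ modulo
$q$. It uses no presentation by generators and relations, no Hall algebras
and no Hecke algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space of dimension $r$ and let $\F$ be the variety of
$n$-step flags in $V$. The $\gl(V)$-orbits $e_A$ in $\F\times\F$ can be
multiplied in two ways. Counting flags over finite fields gives the
$q$-Schur algebra $S_q(n,r)$, as constructed by Beilinson, Lusztig and
MacPherson \cite{BLM}, and setting $q=0$ gives the $0$-Schur algebra
$S_0(n,r)$. Over an algebraically closed field one can instead compose
$e_A$ and $e_B$ as relations on $\F$ and keep only the open orbit
$e_A\star e_B$ of the result. This gives the generic algebra $G(n,r)$ of
Jensen and Su \cite{JS}, whose main theorem is that the two $\Z$-algebras
$G(n,r)$ and $S_0(n,r)$ are isomorphic.

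The purpose of this paper is to prove that theorem directly, in the
following explicit form.

\begin{theorem2}\label{Main}
For all $n,r\geq 1$, the $\Z$-linear map
$$\psi:G(n,r)\rightarrow S_0(n,r),\qquad
\psi(e_A)=\sum_{e_B\subseteq \ov{e_A}}e_B,$$
is an isomorphism of $\Z$-algebras. It fixes every closed orbit.
\end{theorem2}

Jensen and Su specify their isomorphism on generators. They find a
presentation of $G(n,r)$ by reducing paths in a quiver to a normal form,
and they map the presented algebra onto $S_0(n,r)$ using Hall numbers, a
triangular basis of $S_q(n,r)$ and a localisation of $\Z[q]$. Theirs is the
only written proof known to us. With the formula for $\psi$ in hand,
bijectivity is immediate and there are no relations to check.
Multiplicativity comes from varying one subspace of a flag in a projective
space. The orbits cut this space into layers along a chain of linear
subspaces. The product $\star$ sees only the largest layer, the product in
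$S_0(n,r)$ sees only the smallest, and taking closures passes from one to
the other. We neither use nor reprove the presentation of $S_0(n,r)$ found
in \cite{DY,JS}.

We remark that summing over a closure is not a new idea. The closest
precedent is the work of Wolf \cite{Wolf}, who uses reflection functors to
count quiver flags modulo $q$, and so identifies the Hall algebra of a
Dynkin quiver at $q=0$ with the algebra of Reineke's monoid of generic
extensions \cite{Reineke}. Su \cite{Su} had treated the positive part of
$S_0(n,r)$ by a generic multiplication. For complete flags, $\psi$ is the
well-known passage to sums over Bruhat intervals in the $0$-Hecke algebra,
see for instance \cite{Stembridge}, and $\star$ is the Demazure product. For
the Demazure product of double cosets and its geometric meaning, see
\cite{CHL,EK}. One could assemble another proof from these facts, by way of
the Hecke algebra description of $S_q(n,r)$ \cite{Du} and longest double
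coset representatives. The argument below needs none of them. Apart from
basic facts on flag varieties and orbits, it quotes only the definition of
$S_q(n,r)$.

Section 1 contains that definition. In Section 2 we express the product
$\star$ as composition of orbit closures. In Section 3 we study the orbits
which change a single subspace of a flag, and in Section 4 we deduce
Theorem \ref{Main}.

\section{Pairs of flags and $q$-Schur algebras}

In this section we set up notation, following \cite[Section 1]{BLM}.

Let $k$ be a field, let $V=k^r$ and let $\F$ be the set of chains
$$f:0=V_0\subseteq V_1\subseteq\cdots\subseteq V_n=V.$$
The flags with given dimensions $d_i=\dim V_i/V_{i-1}$ form a
$\gl(V)$-orbit $\F_\dd$. To flags $f=(V_i)$ and $f'=(W_j)$ we attach the
$n\times n$ matrix $A=A(f,f')$ determined by
\begin{equation}\label{rank}
\dim (V_a\cap W_b)=\sum_{i\leq a,\; j\leq b}A_{ij}
\qquad (0\leq a,b\leq n).
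\end{equation}
Subtracting two such equations gives
\begin{equation}\label{row}
\dim\big((V_{i-1}+V_i\cap W_j)/V_{i-1}\big)=\sum_{l\leq j}A_{il}.
\end{equation}
Over every field, $A(f,f')$ determines the $\gl(V)$-orbit of $(f,f')$, and
the matrices which occur are those with non-negative integer entries of
total sum $r$. We write $e_A$ for the orbit with matrix $A$. If $A$ is
diagonal with entries $d_i$, then $e_A$ is the orbit
$k_\dd=\{(f,f)\mid f\in\F_\dd\}$.

By \cite[Proposition 1.1]{BLM} there are polynomials $g_{A,B,C}\in\Z[q]$
such that, over any finite field $\mathbb{F}_q$ and for any
$(f,f'')\in e_C$,
$$g_{A,B,C}(q)=|\{f'\in\F\mid (f,f')\in e_A,\ (f',f'')\in e_B\}|.$$
They are the structure constants of the associative $\Z[q]$-algebra
$S_q(n,r)$. Thus $S_0(n,r)$ is the associative $\Z$-algebra with basis the
$e_A$ and product
$$e_Ae_B=\sum_C g_{A,B,C}(0)\,e_C.$$

\section{The generic algebra and orbit closures}

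In this section we recall the product $\star$ and describe it in terms of
closures. From now on $k$ is algebraically closed, of any characteristic,
unless we say otherwise. Then $\F$ is the disjoint union of the projective
varieties $\F_\dd$.

Call a subset of $\F\times\F$ \emph{stable} if it is a union of orbits. For
stable sets $X$ and $Y$, let
$$X\circ Y=\{(f,f'')\mid (f,f')\in X \mbox{ and } (f',f'')\in Y
\mbox{ for some } f'\in\F\}.$$
This set is again stable, and $\circ$ is associative.

Suppose that $e_A\circ e_B$ is non-empty. Choose $(f,h)\in e_A$ and
$(h,f'')\in e_B$, and let $P$ be the stabiliser of $h$, which is connected.
Then $e_A\circ e_B$ is the image of $\gl(V)\times P$ under
$(g,u)\mapsto (gf,guf'')$, and so it is irreducible. Being a finite union
of orbits, it contains a dense orbit, which is its only open orbit. As in
\cite[Section 6]{JS}, this orbit is denoted by $e_A\star e_B$. If
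$e_A\circ e_B$ is empty, then $e_A\star e_B=0$. The \emph{generic algebra}
$G(n,r)$ is the free $\Z$-module on the orbits with the product $\star$.
We do not assume that $\star$ is associative, as this will follow from
Theorem \ref{Main}.

The next lemma is standard, and we prove it for convenience.

\begin{lemma}\label{closure}
If $X$ and $Y$ are stable, then $\ov X\circ\ov Y=\ov{X\circ Y}$. In
particular,
$$\ov{e_A}\circ\ov{e_B}=\ov{e_A\star e_B},$$
where the right hand side is read as the empty set if $e_A\star e_B=0$.
\end{lemma}
\begin{proof}
The set $\ov X\circ\ov Y$ contains $X\circ Y$. It is closed, because it is
the projection of a closed subset of the projective variety $\F^3$.

For the other inclusion, put $X^h=\{f\mid (f,h)\in X\}$ and
$Y_h=\{f\mid (h,f)\in Y\}$ for $h\in\F$. The big cell at $h$ is an open
neighbourhood $\Omega$ of $h$ with a morphism $s:\Omega\rightarrow\gl(V)$
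such that $s(h')h=h'$. The automorphism $(f,h')\mapsto(s(h')f,h')$ of
$\F\times\Omega$ takes $X^h\times\Omega$ onto $X\cap(\F\times\Omega)$, and
likewise for the stable set $\ov X$. Hence $(\ov X)^h=\ov{X^h}$, and by
symmetry $(\ov Y)_h=\ov{Y_h}$. Therefore
$$\ov X\circ\ov Y=\bigcup_h\,(\ov X)^h\times(\ov Y)_h
=\bigcup_h\,\ov{X^h\times Y_h}\subseteq\ov{X\circ Y}.\qedhere$$
\end{proof}

\section{Elementary orbits}

In this section we determine how the matrix of a pair of flags changes when
one subspace is moved, and use this to factorise orbit closures.

Let $1\leq i<n$, let $f=(V_j)$ be a flag and let $f'$ be a flag obtained
from $f$ by replacing $V_i$ with a subspace $U$. We call $f'$ a
\emph{lowering} of $f$ at $i$ if $U$ is a hyperplane in $V_i$, and a
\emph{raising} of $f$ at $i$ if $V_i$ is a hyperplane in $U$. The lowerings
form the projective space of hyperplanes in $V_i/V_{i-1}$, and the raisings
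form the projective space of lines in $V_{i+1}/V_i$. An empty projective
space has dimension $-1$.

Fix $i$ and $\dd$, and consider the pairs $(f,f')$ where $f\in\F_\dd$ and
$f'$ is a lowering of $f$ at $i$. These are exactly the pairs obtained from
a single complete flag by selecting subspaces of certain prescribed
dimensions. So, if there are any, they form one orbit, whose matrix is the
same over all fields. This orbit is closed, as it is an image of the
complete flag variety. The same applies to raisings. We call orbits of
these two kinds \emph{elementary}. They are the orbits $e_{i,\dd}$ and
$f_{i,\dd}$ of \cite{JS}.

The following is the linear algebra behind the multiplication formulas in
\cite[Lemma 3.2]{BLM}. We write $E_{i,j}$ for the matrix units.

\begin{lemma}\label{fibre}
Let $k$ be any field, let $(f,f'')\in e_A$ and let $1\leq i<n$.
\begin{itemize}
\item[i)] For each lowering $f'$ of $f$ at $i$ there is an index $p=p(f')$
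with $$A(f',f'')=A-E_{i,p}+E_{i+1,p}.$$ The lowerings with $p(f')\geq j$
form a linear subspace of dimension $\sum_{l\geq j}A_{il}-1$.
\item[ii)] For each raising $f'$ of $f$ at $i$ there is an index $p=p(f')$
with $$A(f',f'')=A+E_{i,p}-E_{i+1,p}.$$ The raisings with $p(f')\leq j$
form a linear subspace of dimension $\sum_{l\leq j}A_{i+1,l}-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f=(V_j)$ and $f''=(W_j)$, and let $U$ be the new subspace in $f'$.
Adding $E_{i,p}-E_{i+1,p}$ to $A$ increases the sum in (\ref{rank}) by one
when $a=i$ and $b\geq p$, and leaves it unchanged otherwise.

For i), let $p$ be minimal with $V_i\cap W_p\not\subseteq U$. Then
$\dim (V_i\cap W_b)-\dim (U\cap W_b)$ is $0$ for $b<p$ and $1$ for
$b\geq p$, which gives the matrix. Moreover, $p\geq j$ if and only if $U$
contains $V_{i-1}+V_i\cap W_{j-1}$. By (\ref{row}), this subspace has
codimension $\sum_{l\geq j}A_{il}$ in $V_i$.

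For ii), let $p$ be minimal with $U\subseteq V_i+W_p$. Then
$\dim (U\cap W_b)-\dim (V_i\cap W_b)$ is $0$ for $b<p$ and $1$ for
$b\geq p$, which gives the matrix. Moreover, $p\leq j$ if and only if $U$
lies in $V_{i+1}\cap(V_i+W_j)=V_i+V_{i+1}\cap W_j$. By (\ref{row}), this
subspace has dimension $\sum_{l\leq j}A_{i+1,l}$ modulo $V_i$.
\end{proof}

So over an algebraically closed field, on a dense open set of flags $f'$,
the index $p(f')$ is the column of the first non-zero entry of row $i$ in
case i), and of the last non-zero entry of row $i+1$ in case ii). This
recovers the rule in \cite[Lemma 6.11]{JS}. We use it to split off one
factor from an orbit closure, in the manner of Bott--Samelson varieties and
of the monomials in \cite[Section 3]{BLM}. Let
$$w(A)=\sum_{i,j}|i-j|\,A_{ij}.$$

\begin{lemma}\label{factor}
If $A$ is not diagonal, then $\ov{e_A}=Z\circ\ov{e_B}$ for some elementary
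orbit $Z$ and some $B$ with $w(B)=w(A)-1$.
\end{lemma}
\begin{proof}
Suppose that $A$ has a non-zero entry above the diagonal. Choose such an
entry $A_{ip}$ with $p$ maximal, and let $B=A-E_{i,p}+E_{i+1,p}$. Since
$p\geq i+1$, we have $w(B)=w(A)-1$, and the last non-zero entry of row
$i+1$ of $B$ is in column $p$.

Fix $(f',f'')\in e_B$ and let $L$ be the space of raisings of $f'$ at $i$.
By Lemma \ref{fibre} ii), $L$ is non-empty and $(f,f'')\in e_A$ for all $f$
in a dense subset of $L$. Let $Z$ be the elementary orbit which contains
the pairs $(f,f')$ with $f\in L$. Then
$Z\circ e_B=\gl(V)\cdot(L\times\{f''\})$, and so
$$e_A\subseteq Z\circ e_B\subseteq\ov{e_A}.$$
As $Z$ is closed, Lemma \ref{closure} gives $\ov{e_A}=Z\circ\ov{e_B}$.

Otherwise, choose a non-zero entry $A_{i+1,p}$ below the diagonal with $p$
minimal, and let $B=A+E_{i,p}-E_{i+1,p}$. Since $p\leq i$, we have
$w(B)=w(A)-1$, and the first non-zero entry of row $i$ of $B$ is in column
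$p$. The same argument now applies, with lowerings and Lemma \ref{fibre} i).
\end{proof}

\section{The isomorphism with the $0$-Schur algebra}

In this section we prove Theorem \ref{Main}. For a stable set
$X\subseteq\F\times\F$, define
$$\chi(X)=\sum_{e_B\subseteq X}e_B\in S_0(n,r),$$
so that $\psi(e_A)=\chi(\ov{e_A})$.

\subsection{Products of closed sets}

We begin with multiplication by an elementary orbit. This is the only step
where we count points.

\begin{lemma}\label{key}
If $Z$ is an elementary orbit and $Y$ is closed and stable, then
$$\chi(Z)\chi(Y)=\chi(Z\circ Y).$$
\end{lemma}
\begin{proof}
Let $Z=e_A$. We compare the coefficients of an orbit $e_C$. Fix
$(f,f'')\in e_C$ and let $L=\{f'\mid (f,f')\in Z\}$. Whether $L$ is empty
depends only on $A$ and $C$, not on the field, and if it is empty then both
coefficients are zero.

Otherwise $L$ is the space of all lowerings, or of all raisings, of $f$ at
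some $i$. Omitting repetitions among the subspaces in Lemma \ref{fibre}, we
get linear subspaces
$$\emptyset=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_m=L$$
and distinct matrices $B_1,\dots,B_m$ such that $(f',f'')\in e_{B_t}$ for
$f'\in L_t\setminus L_{t-1}$. By the same lemma, the matrices $B_t$ and the
dimensions of the $L_t$ depend only on $A$ and $C$, not on the field.
Hence $g_{A,B,C}=0$ unless $B$ is one of the $B_t$, and
$$g_{A,B_t,C}=\sum_{\dim L_{t-1}<a\leq\dim L_t}q^a.$$
This polynomial has constant term $1$ if $t=1$, and $0$ if $t>1$. So the
coefficient of $e_C$ in $\chi(Z)\chi(Y)$ is $1$ if $e_{B_1}\subseteq Y$,
and $0$ otherwise.

On the other hand, $e_C\subseteq Z\circ Y$ if and only if
$e_{B_t}\subseteq Y$ for some $t$. Over $k$, the closure of
$L_t\setminus L_{t-1}$ is $L_t$, which contains $L_1$, and so
$e_{B_1}\subseteq\ov{e_{B_t}}$. Since $Y$ is closed, it follows that
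$e_C\subseteq Z\circ Y$ if and only if $e_{B_1}\subseteq Y$. The two
coefficients are therefore equal.
\end{proof}

\begin{proposition}\label{product}
If $X=\ov{e_A}$ and $Y$ is closed and stable, then
$$\chi(X)\chi(Y)=\chi(X\circ Y).$$
\end{proposition}
\begin{proof}
We use induction on $w(A)$. If $w(A)=0$, then $X=k_\dd$ for some $\dd$, and
both sides equal $\chi(Y\cap(\F_\dd\times\F))$. If $w(A)>0$, write
$X=Z\circ X'$ with $X'=\ov{e_B}$ as in Lemma \ref{factor}. The set
$X'\circ Y$ is closed by Lemma \ref{closure}. Applying Lemma \ref{key},
then the induction hypothesis, and then Lemma \ref{key} again, we obtain
$$\chi(X)\chi(Y)=\chi(Z)\chi(X')\chi(Y)=\chi(Z)\chi(X'\circ Y)
=\chi(Z\circ X'\circ Y)=\chi(X\circ Y).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

By Proposition \ref{product} and Lemma \ref{closure},
$$\psi(e_A)\psi(e_B)=\chi(\ov{e_A}\circ\ov{e_B})
=\chi(\ov{e_A\star e_B})=\psi(e_A\star e_B),$$
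including the case $e_A\star e_B=0$. The difference $\psi(e_A)-e_A$ is a
sum of orbits of dimension less than $\dim e_A$. So the matrix of $\psi$ is
unitriangular when the orbits are ordered by dimension, and $\psi$ is
bijective over $\Z$. Clearly $\psi$ fixes the closed orbits, and in
particular it fixes the identity $\sum_\dd k_\dd$. Thus $G(n,r)$ is an
associative algebra with identity, and $\psi$ is an isomorphism of
$\Z$-algebras. \qed

\subsection{The multiplicative basis}

By Lemmas \ref{closure} and \ref{factor}, the elementary orbits and the
$k_\dd$ generate $G(n,r)$. They are closed, so $\psi$ fixes them, and
therefore $\psi$ is the same map as the isomorphism in
\cite[Section 7]{JS}. The multiplicative basis of $S_0(n,r)$ obtained there
can now be written down.

\begin{corollary}
The sums $\sum_{e_B\subseteq\ov{e_A}}e_B$ form a $\Z$-basis of $S_0(n,r)$,
and a product of two of them is either zero or another member of the basis.
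\end{corollary}

The orbits themselves do not have this property in $S_0(n,r)$.

\begin{example}
Let $n=r=2$ and $\dd=(1,1)$, so that $\F_\dd=\mathbb{P}^1$. The orbits in
$\F_\dd\times\F_\dd$ are the diagonal $k_\dd$ and its complement $o$. We
have $o\star o=o$, whereas $o^2=(q-1)o+qk_\dd$ in $S_q(2,2)$, and so
$o^2=-o$ in $S_0(2,2)$. The element $\psi(o)=k_\dd+o$ is idempotent in
$S_0(2,2)$, in agreement with Theorem \ref{Main}.
\end{example}

\end{document}
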